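\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\swapnumbers
\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Pro}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\numberwithin{equation}{section}
\renewcommand{\theequation}{\thesection-\arabic{equation}}

\newcommand{\RRR}{\mathbb{R}}
\newcommand{\BBb}{\mathcal{B}}
\newcommand{\VVv}{\mathcal{V}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\diam}{\operatorname{diam}}

\begin{document}

\title[Weak products of absolute retracts]{Soft maps, weak products of AR's\\and pre-Hilbert spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An elementary proof is given of Niemiec's theorem that the weak product $W(X,*)$ of any metrizable absolute retract $X$, separable or not, has the topological type of a pre-Hilbert space $E$ satisfying $E \cong \Sigma E$. Homeomorphisms between weak products are built by a back-and-forth construction which adds one coordinate at a time. No use is made of $Z$-sets, absorbing sets or Hilbert manifolds.
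\end{abstract}
\maketitle

In \cite{b-m} Bestvina and Mogilski classified the weak products
$$W(X,*) = \{(x_n)_{n=1}^{\infty} \in X^{\omega}\colon\ x_n = * \text{ for almost all } n\}$$
of separable AR's $X$ in terms of their closed subspaces (for earlier results on $\sigma$-compact factors see \cite{cdm}). Niemiec \cite{n} removed the separability assumption. As the main result of that paper he proved that every such weak product is homeomorphic to a pre-Hilbert space $E$ with $E \cong \Sigma E$, where $\Sigma E = W(E,0)$ (\cite[Theorem~6.7]{n}). His argument needs the nonseparable theory of strong $Z$-sets and absorbing sets. Through it, the theorem depends on Toru\'{n}czyk's characterization of Hilbert manifolds \cite{tor81}, on $Z$-set unknotting \cite{chapman} and on Banakh's theorem on homotopy dense embeddings \cite{banakh}. Other treatments of nonseparable absorbing sets, such as \cite{s-y} and \cite{koshino}, also work inside Hilbert manifolds, and we know of no earlier proof of the theorem which avoids them.

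The purpose of this note is to prove Niemiec's theorem in full generality (Theorem~\ref{thm:main}) from three textbook facts, listed as (F1)--(F3) below. The new ingredient is Proposition~\ref{pro:step}, which takes the place of the theory of absorbing sets. It is easy to extend partial homeomorphisms between two weak products back and forth until a bijection is obtained. For direct limit topologies this already yields a homeomorphism, as in Sakai's work \cite{sakai}. For product topologies the difficulty is to make the bijection continuous. We do this by keeping its graph inside a decreasing sequence of relations, each given by a pair of soft maps. At every step a fresh coordinate serves as a switch: when it is near the basepoint, the preceding coordinates of the image must be near prescribed values. Path spaces allow us to impose this condition without losing softness.

The resulting classification (Theorem~\ref{thm:class}) is known in substance, see \cite[\S5]{b-m} and \cite[Theorem~5.1 and Proposition~5.2]{n}; it is the proof that is new. To finish, we follow the plan of \cite{n}: we compare $X$ with the span $L$ of a linearly independent copy of $X$ in a Hilbert space, and then pass from $\Sigma L$ to the $l^2$-sum. The analysis of rigid embeddings is replaced by a short argument with supports, and the theorem of Toru\'{n}czyk quoted in \cite{n} for the $l^2$-sum is replaced by an explicit homeomorphism.

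\section{Preliminaries}

All spaces are metrizable, all maps are continuous and all vector spaces are real. We put $I = [0,1]$, and $\cong$ means `is homeomorphic to'. Spaces of paths $I \to Z$ carry the compact-open topology, which is that of uniform convergence. The results we take for granted are the following.
\begin{enumerate}[\upshape(F1)]
\item (\cite{dug}) A nonempty space $X$ is an AR iff every map into $X$ from a closed subset of a space $T$ extends over $T$. Normed spaces are AR's.
\item (\cite[\S4.4]{eng}) Every space has a base which is a countable union of discrete families.
\item (\cite[\S31]{wil}) Two distinct points joined by a path are the endpoints of an arc. In particular, in an AR with more than one point, every point is an endpoint of an arc.
\end{enumerate}

Basepoints are always denoted by $*$. We abbreviate $W(X,*)$ to $W(X)$ and give this space the product topology and the basepoint $(*,*,\ldots)$. For $n \geqslant 0$ we identify $X^n$ with the closed set $\{x \in W(X)\colon\ x_i = * \text{ for } i > n\}$, so that $W(X) = \bigcup_n X^n$, and we write $x|n = (x_1,\ldots,x_n)$. Renumbering the coordinates gives basepoint preserving homeomorphisms
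\begin{equation}\label{eqn:stable}
W(W(X)) \cong W(X) \cong W(X)^n \qquad (n \geqslant 1).
\end{equation}
If $X$ is an AR, so is $W(X)$. Indeed, a map $(f_n)_{n=1}^{\infty}\colon A \to W(X)$ on a nonempty closed subset of a metric space $(T,d)$ is extended by extending each $f_n$ in such a way that $f_n(t) = *$ whenever $d(t,A) \geqslant 1/n$.

The next lemma is a crude form of the universality of weak products (cf.\ \cite[Proposition~2.5]{b-m}), in which nothing has to be approximated.

\begin{Lem}\label{lem:embed}
Let $Y$ be a pointed AR with more than one point, $F\colon P \to Q$ a map, and $A \neq \varnothing$ and $C$ closed subsets of $P$. Suppose that $F|_A$ is a closed embedding and that $C$ admits a closed embedding into $Y$. Then there is a map $e\colon P \to W(Y)$, equal to $*$ on $A$, such that $(F,e)$ restricts to a closed embedding of $A \cup C$ into $Q \times W(Y)$.
\end{Lem}
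\begin{proof}
Take metrics $d_P, d_Q \leqslant \frac12$ on $P$ and $Q$ and remetrize $P$ by $d(x,x') = d_P(x,x') + d_Q(F(x),F(x'))$. Then $d \leqslant 1$ and $F$ is nonexpansive. Put $u(x) = d(x,A)$ and $e_0 = \alpha u$, where $\alpha\colon I \to Y$ is an embedding with $\alpha(0) = *$. For $k \geqslant 1$ let
$$C_k = \{x \in C\colon\ \tfrac{1}{k+1} \leqslant u(x) \leqslant \tfrac1k\}.$$
By (F1) there is a map $e_k\colon P \to Y$ which is a closed embedding on $C_k$ and equals $*$ on $A \cup \{u \geqslant 2/k\}$. Then $e = (e_0,e_1,\ldots)$ maps $P$ into $W(Y)$ and $A$ to $*$.

Two points of $A \cup C$ with the same value of $e_0$ lie both in $A$ or both in one $C_k$. Hence $(F,e)$ is one-to-one on $A \cup C$. It remains to check that a sequence $(x_i)$ in $A \cup C$ whose image under $(F,e)$ converges has a convergent subsequence. If some $C_k$ contains infinitely many terms, this follows from the choice of $e_k$. Otherwise $u(x_i) \to 0$, and we pick $a_i \in A$ with $d(x_i,a_i) \to 0$. Then $(F(a_i))$ converges. Since $F|_A$ is a closed embedding, $(a_i)$ converges, and so does $(x_i)$.
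\end{proof}

\section{Soft maps}

The following notion is due to Shchepin \cite{shchepin}.

\begin{Def}
A map $p\colon Z \to P$ is \textit{soft} if for every map $f\colon T \to P$, every closed set $T_0 \subset T$ and every map $g_0\colon T_0 \to Z$ with $p g_0 = f|_{T_0}$ there is a map $g\colon T \to Z$ which extends $g_0$ and satisfies $p g = f$.
\end{Def}

Directly from the definition, compositions and finite products of soft maps are soft. By (F1), so is the projection $P \times Y \to P$ when $Y$ is an AR. We need two more operations. The first is the path space construction familiar from the theory of fibrations.

\begin{Lem}\label{lem:soft}
Let $p\colon Z \to P$ be a soft map.
\begin{enumerate}[\upshape(A)]
\item Let $\sigma\colon P \to Z$ be a map with $p\sigma = \id$, and let $\Gamma$ be the space of all paths $\gamma\colon I \to Z$ such that $p\gamma$ is constant and $\gamma(0) \in \sigma(P)$. Then the map $\Gamma \ni \gamma \mapsto \gamma(1) \in Z$ is soft.
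\item Let $U$ be open in $Z$. Suppose there is a homotopy $H_t\colon Z \to Z$ such that $H_0 = \id$, $H_1(Z) \subset U$, and $p H_t = p$ and $H_t(U) \subset U$ for all $t \in I$. Then $p|_U\colon U \to P$ is soft.
\end{enumerate}
\end{Lem}
\begin{proof}
(A) Let $f\colon T \to Z$ and $g_0\colon T_0 \to \Gamma$ satisfy $g_0(x)(1) = f(x)$ for $x \in T_0$. The formulas
$$G(x,0) = \sigma p f(x), \quad G(x,1) = f(x), \quad G(x,t) = g_0(x)(t) \text{ for } x \in T_0$$
are consistent and define a map $G\colon (T \times \{0,1\}) \cup (T_0 \times I) \to Z$ with $p G(x,t) = p f(x)$. As $p$ is soft, $G$ extends over $T \times I$ with the same property. Put $g(x) = G(x,\cdot) \in \Gamma$.

(B) Given $f\colon T \to P$ and $g_0\colon T_0 \to U$ with $p g_0 = f|_{T_0}$, extend $g_0$ to $g\colon T \to Z$ with $p g = f$. Take a map $\lambda\colon T \to I$ which is $0$ on $T_0$ and $1$ outside $g^{-1}(U)$. Then $x \mapsto H_{\lambda(x)}(g(x))$ extends $g_0$, lifts $f$ and takes values in $U$.
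\end{proof}

\section{Bridges between weak products}

In this section $M = W(X)$ and $N = W(Y)$, where $X$ and $Y$ are pointed AR's with more than one point. Thus $M$ and $N$ are AR's, and by \eqref{eqn:stable} we may compare $W(M)$ with $W(N)$ instead of $M$ with $N$. We fix metrics on $M$ and $N$ and use the maximum metrics, all denoted by $d$, on their finite powers.

\begin{Def}
A \textit{bridge of order} $n \geqslant 0$ consists of a space $Z$, soft maps $p\colon Z \to M^n$ and $q\colon Z \to N^n$, and a nonempty set $S \subset Z$ such that $p|_S$ and $q|_S$ are closed embeddings. Its \textit{graph} $G$ and its \textit{relation} $R$ are the following subsets of $W(M) \times W(N)$:
\begin{align*}
G &= \{(p(s),q(s))\colon\ s \in S\},\\
R &= \{(x,y)\colon\ x|n = p(z) \text{ and } y|n = q(z) \text{ for some } z \in Z\}.
\end{align*}
\end{Def}

Note that $G \subset R$, and that $G$ is the graph of a homeomorphism of $p(S)$ onto $q(S)$. One should think of $G$ as the part of a homeomorphism constructed so far and of $R$ as the room left for the rest. (Describing a back-and-forth system by two maps with lifting properties is an idea known from categorical logic, cf.\ \cite{makkai}.)

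\begin{Pro}\label{pro:step}
Let $(Z,p,q,S)$ be a bridge of order $n$ with graph $G$ and relation $R$, and let $C$ be a closed subset of $M^n$ which admits a closed embedding into $N$. There is a bridge of order $n+1$ whose graph $G'$ and relation $R'$ have the following properties.
\begin{enumerate}[\upshape(B1)]
\item $G \subset G'$, and the domain of $G'$ contains $C$.
\item $R' \subset R$.
\item For each $(a,b) \in G'$ there is a neighbourhood $O$ of $a$ in $W(M)$ such that $d(y|n,b|n) < 2^{1-n}$ whenever $(x,y) \in R'$ and $x \in O$.
\end{enumerate}
\end{Pro}
\begin{proof}
Put $A = p(S)$. Since $p$ is soft, $(p|_S)^{-1}\colon A \to Z$ extends to a map $\sigma\colon M^n \to Z$ with $p\sigma = \id$. The map $F = q\sigma$ is a closed embedding on $A$. By Lemma~\ref{lem:embed} and \eqref{eqn:stable} there is a map $e\colon M^n \to W(N) \cong N$, equal to $*$ on $A$, such that $(F,e)$ is a closed embedding of $A \cup C$ into $N^{n+1}$.

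Choose a closed neighbourhood $K$ of $*$ in $M$ and a point $o \in M \setminus K$. Let $\Omega$ be the space of paths in $M$ starting at $o$, and let $\Gamma$ be as in Lemma~\ref{lem:soft}--(A). On $\Gamma \times \Omega \times N$ define
$$p'(\gamma,\eta,v) = (p\gamma(1),\eta(1)) \in M^{n+1}, \qquad q'(\gamma,\eta,v) = (q\gamma(1),v) \in N^{n+1}.$$
The evaluations at $1$, $\Gamma \to Z$ and $\Omega \to M$, are soft by Lemma~\ref{lem:soft}--(A), applied to $p$ and to the map of $M$ onto a point. So $\Gamma \times \Omega \times N \to Z \times M \times N$ is soft. We obtain $p'$ from this map by projecting onto $Z \times M$ and applying $p \times \id$, and we obtain $q'$ by projecting onto $Z \times N$ and applying $q \times \id$. Hence $p'$ and $q'$ are soft.

Now restrict $p'$ and $q'$ to the open set
\begin{equation}\label{eqn:switch}
Z' = \{(\gamma,\eta,v)\colon\ \diam q\gamma(I) < 2^{-n} \ \text{ or } \ \eta(I) \cap K = \varnothing\}.
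\end{equation}
For a path $\gamma$ write $\gamma_t(s) = \gamma((1-t)s)$. Consider the two homotopies of $\Gamma \times \Omega \times N$ which send $(\gamma,\eta,v)$ to
$$(\gamma_t,\eta,v) \qquad \text{and} \qquad (\gamma,\eta_t,v).$$
Both keep $Z'$ inside itself, because the images of the paths only shrink. Both end in $Z'$, because $\gamma_1$ is constant and $\eta_1 \equiv o$. The first preserves $p'$, since $p\gamma$ is constant, and the second preserves $q'$. By Lemma~\ref{lem:soft}--(B), both $p'|_{Z'}$ and $q'|_{Z'}$ are soft.

Fix a path $\zeta \in \Omega$ ending at $*$, let $\kappa_a \in \Gamma$ be the constant path at $\sigma(a)$, and put
$$S' = \{(\kappa_a,\zeta,e(a))\colon\ a \in A \cup C\} \subset Z'.$$
The maps $p'$ and $q'$ send the point with parameter $a$ to $(a,*)$ and $(F(a),e(a))$, respectively. Thus the parametrization is a homeomorphism of $A \cup C$ onto $S'$, and $p'|_{S'}$ and $q'|_{S'}$ are closed embeddings. We have obtained a bridge of order $n+1$. It satisfies (B1), since $\sigma(A) = S$ and $e = *$ on $A$.

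Let $(x,y) \in R'$ be witnessed by $(\gamma,\eta,v) \in Z'$. Then $p\gamma(1) = x|n$ and $q\gamma(1) = y|n$, which gives (B2). Moreover, $\gamma(0) = \sigma(x|n)$, so the path $q\gamma$ runs from $F(x|n)$ to $y|n$. Since $\eta(1) = x_{n+1}$, we see from \eqref{eqn:switch} that
$$x_{n+1} \in K \implies d(y|n,F(x|n)) < 2^{-n}.$$
If $(a,b) \in G'$, then $a \in M^n$ and $b|n = F(a)$. So (B3) holds with
$$O = \{x \in W(M)\colon\ x_{n+1} \in K,\ d(F(x|n),F(a)) < 2^{-n}\},$$
which is a neighbourhood of $a$ because $a_{n+1} = *$.
\end{proof}

Let us write $P \preceq Q$ if $P$ is a countable union of closed subsets each of which admits a closed embedding into $Q$.

\begin{Thm}\label{thm:class}
Let $X$ and $Y$ be pointed AR's with more than one point. If $X \preceq W(Y)$ and $Y \preceq W(X)$, then $W(X) \cong W(Y)$.
\end{Thm}
\begin{proof}
Taking products of closed pieces of $X$, we get $X^n \preceq N^n \cong N$ for all $n \geqslant 1$. Hence $W(M) \cong M \preceq N$. Intersect the corresponding closed pieces of $W(M)$ with the sets $M^j$ and list the results, inserting empty sets where necessary. This gives closed sets $C_k \subset M^k$ $(k \geqslant 0)$ which cover $W(M)$ and admit closed embeddings into $N$. In the same way, $W(N)$ is covered by closed sets $D_k \subset N^k$ which admit closed embeddings into $M$.

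Start from the bridge of order $0$ in which $Z = S$ is a point. Pass from order $2k$ to order $2k+1$ by Proposition~\ref{pro:step} applied to $C_k$. Pass from order $2k+1$ to order $2k+2$ by the same proposition applied to $D_k$, with the roles of $M$ and $N$ exchanged. The graphs and relations of these bridges satisfy
$$G_0 \subset G_1 \subset G_2 \subset \ldots \subset R_2 \subset R_1 \subset R_0.$$
By (B1), $\bigcup_n G_n$ is the graph of a bijection $h\colon W(M) \to W(N)$, and this graph lies in every $R_n$.

Fix $a \in W(M)$. For every large even $n$ we have $(a,h(a)) \in G_{n+1}$, so (B3) gives $d(h(x)|n,h(a)|n) < 2^{1-n}$ for all $x$ in some neighbourhood of $a$. Therefore each coordinate of $h$ is continuous at $a$. The odd values of $n$ show in the same way that $h^{-1}$ is continuous. Thus $M \cong W(M) \cong W(N) \cong N$.
\end{proof}

\section{Pre-Hilbert spaces}

We first find a pre-Hilbert space to which Theorem~\ref{thm:class} applies. The lemma below plays the role of \cite[Corollary~6.3, Proposition~6.4 and Example~6.6]{n}, where an embedding of Bessaga and Pe\l{}czy\'{n}ski \cite[Proposition~VI.7.1]{b-p} is used. We take the similar embedding from the usual proof of the Bing--Nagata--Smirnov metrization theorem, and we use the lower semicontinuity of supports, a standard tool in the study of the spaces $C_p(X)$ (see \cite{vm}).

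\begin{Lem}\label{lem:span}
For every pointed AR $X$ with more than one point there is a pre-Hilbert space $L$ which contains a closed copy of $X$ and satisfies $L \preceq W(X)$.
\end{Lem}
\begin{proof}
Take a metric $d \leqslant 1$ on $X$ and a base $\BBb = \bigcup_{k \geqslant 1} \BBb_k$ such that each $\BBb_k$ is discrete and $X \in \BBb$. For $U \in \BBb$ put $f_U(x) = d(x,X \setminus U)$, with $f_X \equiv 1$. Let $L$ be the vector space with Hamel basis $\{\delta_x\}_{x \in X}$. The \textit{support} of $w = \sum_x t_x \delta_x$ is the finite set $\{x\colon t_x \neq 0\}$. Put
$$w(U) = \sum_x t_x f_U(x), \qquad \langle v,w \rangle = \sum_{k=1}^{\infty} 2^{-k} \sum_{U \in \BBb_k} v(U) w(U).$$
The series converges because the members of each $\BBb_k$ are disjoint. If $U$ contains exactly one point of the support of $w$, then $w(U) \neq 0$. So we have defined an inner product. The functionals $w \mapsto w(U)$ are continuous, and $\|\delta_x - \delta_y\|^2 \leqslant 2 d(x,y)^2$. Hence
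$$\Phi_r\colon (X \times \RRR)^r \ni (x_i,t_i)_{i=1}^r \mapsto \sum_{i=1}^r t_i \delta_{x_i} \in L$$
is continuous. Its image $L_r$ consists of the vectors whose support has at most $r$ points; we put $L_0 = \{0\}$.

Let the support of $v$ have exactly $r \geqslant 1$ points, and choose pairwise disjoint neighbourhoods $U_1,\ldots,U_r \in \BBb$ of these points. Then
$$O = \{w \in L\colon\ w(U_i) \neq 0 \text{ for } i = 1,\ldots,r\}$$
is an open neighbourhood of $v$, and the support of each $w \in O$ meets every $U_i$. In particular $O$ misses $L_{r-1}$, which shows that all the sets $L_j$ are closed. Further, each $w \in O \cap L_r$ is uniquely of the form $\sum_i t_i(w) \delta_{x_i(w)}$ with $x_i(w) \in U_i$. For $U \in \BBb$ contained in $U_i$ we have $x_i(w) \in U$ iff $w(U) \neq 0$. Thus $x_i(w)$ depends continuously on $w$, and so does $t_i(w) = w(U_i)/f_{U_i}(x_i(w))$. In other words, $\Phi_r$ has a continuous section over $O \cap L_r$. The case $r = 1$, $U_1 = X$ shows that $x \mapsto \delta_x$ is an embedding. Its image $\{w \in L_1\colon w(X) = 1\}$ is closed.

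Now let $\bigcup_{k \geqslant 1} \VVv_k$ be a base of $L$ with each $\VVv_k$ discrete. For $r,k,m \geqslant 1$ let $C = C_{r,k,m}$ be the union of those sets $\overline{V} \cap L_r$, $V \in \VVv_k$, over which $\Phi_r$ has a continuous section with values in $D = (X \times [-m,m])^r$. By the previous paragraph, these countably many sets cover $L \setminus \{0\}$. By discreteness, $C$ is closed and $\Phi_r$ has a continuous section $s\colon C \to D$. This section is an embedding, and its image $\{z \in D \cap \Phi_r^{-1}(C)\colon\ s\Phi_r(z) = z\}$ is closed in $D$. Finally, $X$ contains an arc, so $D$ admits a closed embedding into $X^{2r} \subset W(X)$. Adding the piece $\{0\}$, we get $L \preceq W(X)$.
\end{proof}

For a pre-Hilbert space $L$, let $\Sigma_{l^2} L$ be the vector space $\Sigma L$ with the inner product $\sum_n \langle x_n,y_n \rangle$. The statement of the next lemma is due to Toru\'{n}czyk (see \cite{tor74,tor75}). Dividing coordinates by the norms of tails is a classical device, cf.\ \cite{a-b}. We apply it after a translation which makes all tails nonzero.

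\begin{Lem}\label{lem:sum}
If $L$ is a nonzero pre-Hilbert space, then $\Sigma_{l^2} L \cong \Sigma L$.
\end{Lem}
\begin{proof}
Fix a unit vector $v \in L$. Let $H$ be the set of all sequences $y = (y_n)_{n=1}^{\infty}$ in $L$ such that $y_n = 2^{-(n+1)/2} v$ for almost all $n$, equipped with the $l^2$-metric. It is a translate of $\Sigma_{l^2} L$. Since $\Sigma L \cong \Sigma\RRR \times \Sigma(v^{\perp}) \cong \RRR \times \Sigma L$, it suffices to show that $H \cong (0,\infty) \times \Sigma L$.

Let $B$ be the open unit ball of $L$. For $y \in H$ put
\begin{equation}\label{eqn:tails}
\rho_n = 2^n \sum_{i \geqslant n} \|y_i\|^2 > 0, \qquad u_n = \frac{y_n}{\sqrt{2^{-n}\rho_n}} \in B.
\end{equation}
Then $\rho_n = 1$ and $u_n = v/\sqrt2$ for almost all $n$, and
\begin{equation}\label{eqn:rec}
\rho_{n+1} = 2\rho_n (1 - \|u_n\|^2), \qquad y_n = \sqrt{2^{-n}\rho_n}\, u_n.
\end{equation}
Define $c\colon (0,\infty) \to B$ by $c(\rho) = \max(\frac14, 1 - \frac{1}{2\rho})^{1/2}\, v$. This map is chosen so that $c(1) = v/\sqrt2$ and, in \eqref{eqn:rec},
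\begin{equation}\label{eqn:default}
u_n = c(\rho_n) \implies \rho_{n+1} = \min(\tfrac32 \rho_n, 1).
\end{equation}
Let $\psi\colon B \to L$ be the homeomorphism $u \mapsto u/(1-\|u\|)$, and put
\begin{equation}\label{eqn:x}
x_n = \psi(u_n) - \psi(c(\rho_n)).
\end{equation}
Almost all $x_n$ vanish, so $\Psi(y) = (\rho_1,(x_n)_{n=1}^{\infty})$ defines a map $\Psi\colon H \to (0,\infty) \times \Sigma L$.

Conversely, let $(\rho_1,x) \in (0,\infty) \times \Sigma L$. Equations \eqref{eqn:x} and \eqref{eqn:rec} determine successively $u_n \in B$, $\rho_{n+1} > 0$ and $y_n$, each as a continuous function of $(\rho_1,x)$. In particular, $\Psi$ is one-to-one. For large $n$ we have $x_n = 0$, that is, $u_n = c(\rho_n)$. By \eqref{eqn:default}, $\rho_n = 1$ from some point on, and hence $y \in H$. Summing the identities $\|y_i\|^2 = 2^{-i}\rho_i - 2^{-i-1}\rho_{i+1}$ over $i \geqslant n$, we recover \eqref{eqn:tails}. So $\Psi(y) = (\rho_1,x)$, and $\Psi$ is a bijection.

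Finally, if $y' = \Psi^{-1}(\rho_1',x')$, then for every $n$
$$\|y - y'\| \leqslant \sum_{i<n} \|y_i - y_i'\| + \sqrt{2^{-n}\rho_n} + \sqrt{2^{-n}\rho_n'}.$$
As $(\rho_1',x') \to (\rho_1,x)$, the right-hand side tends to $2\sqrt{2^{-n}\rho_n}$, which is arbitrarily small for large $n$. Thus $\Psi^{-1}$ is continuous.
\end{proof}

Niemiec's theorem now follows.

\begin{Thm}\label{thm:main}
For every AR $X$ and every point $* \in X$ there is a pre-Hilbert space $E$ such that $W(X,*) \cong E \cong \Sigma E$.
\end{Thm}
\begin{proof}
If $X$ is a point, take $E = \{0\}$. Otherwise let $L$ be given by Lemma~\ref{lem:span}. It is an AR with more than one point, $L \preceq W(X)$, and $X \preceq \Sigma L$ because $L$ is closed in $\Sigma L$. Put $E = \Sigma_{l^2} L$. Theorem~\ref{thm:class} and Lemma~\ref{lem:sum} give
$$W(X,*) \cong \Sigma L \cong E.$$
After composing with a translation, the second homeomorphism sends $0$ to $0$. Applying it coordinatewise and using \eqref{eqn:stable}, we obtain $\Sigma E \cong \Sigma(\Sigma L) \cong \Sigma L \cong E$.
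\end{proof}

\end{document}
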